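\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[letterpaper]{geometry}
\usepackage{setspace}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Adv}{\mathsf{Advantage}}
\newcommand{\Std}{\mathsf{Standard}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Pp}{\mathcal{P}^+}

\setcitestyle{round}
\title{Characterizing the Advantage-Standard Model: \\ A Short Proof}
\author{Claude}
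\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holliday and Kelley proposed advantage-standard (AS) representability as an alternative to Arrow's Independence of Irrelevant Alternatives (IIA). Their main theorem says that a collective choice rule is AS representable exactly when it is orderable and satisfies weak IIA, and that integer values then suffice. In this note, we give a simpler proof. We define the advantage and the standard by one counting formula each, basing the standard on the profiles in which a candidate \textit{fails} to be socially preferred. Half of the representation then holds by definition, and the other half is a single strict inclusion of sets. The same argument extends the characterization to restricted domains and to infinitely many voters and candidates, although with infinitely many voters even real values may not suffice.
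\end{abstract}

\tableofcontents

\section{Introduction}

By Arrow's Theorem (\citealt{Arrow1951}), when there are three or more candidates, only a dictatorship can aggregate arbitrary rankings from finitely many voters into a social ranking while obeying the Pareto principle and \textit{Independence of Irrelevant Alternatives} (IIA). Holliday and Kelley \citeyearpar{HK2021} respond with a weakening of IIA that they call \textit{advantage-standard} (AS) \textit{representability}. On their model, society strictly prefers $x$ to $y$ when the advantage of $x$ over $y$ clears a standard. The advantage is determined by the voters' comparisons of $x$ with $y$, and the standard by all of their other comparisons. Versions of Gillies Covering, Ranked Pairs, and Split Cycle fit the model.

The main theorem of their paper characterizes AS representability by two axioms: the \textit{weak IIA} of Baigent \citeyearpar{Baigent1987} and a monotonicity condition called \textit{orderability}. Nearly all of the work lies in constructing a representation from the axioms. Their proof, the only earlier one we know of, enumerates the equivalence classes of an ordering, defines the two functions piecewise, and verifies the result in five cases. Here we write down two formulas and verify them with two inclusions of sets. No representation theorem is invoked.

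Behind both proofs stands the theory of \textit{Ferrers relations} or \textit{biorders} (\citealt{Riguet1951}, \citealt{Ducamp1969}, \citealt{Doignon1984}), which studies when a relation between two sets can be expressed by an inequality $u(a)>v(b)$. Obtaining numerical representations by counting the elements of nested sets is a classical device in that theory and in utility theory generally (see \citealt{Aleskerov2007} for a survey), and we borrow it. We also retain Holliday and Kelley's idea of measuring advantage by position in the ordering supplied by orderability. Our contribution is the construction that removes the case analysis, together with the extension it permits.

We proceed as follows. Section~\ref{Framework} fixes notation, and Section~\ref{Model} presents the axioms and the theorem. Section~\ref{Counting} gives the construction and compares it with the original one. Section~\ref{General} drops the assumptions of finiteness and universal domain, and Section~\ref{Conclusion} concludes.

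The main theorem is proved entirely in the body of the note. Proofs for Section~\ref{General} are in the Appendix.

\section{The Arrovian Framework}\label{Framework}

We use the notation of \citealt{HK2021}. The set $X$ of \textit{candidates} and the set $V$ of \textit{voters} are nonempty and, until Section~\ref{General}, finite. For a binary relation $R$, we write $xP(R)y$ when $xRy$ holds and $yRx$ does not. A relation on $Y$ is \textit{complete} if any two elements of $Y$, not necessarily distinct, are related in at least one direction; so complete relations are reflexive.

For $Y\subseteq X$, a \textit{$Y$-profile} $\bR$ assigns to each voter $i$ a transitive and complete relation $\bR_i$ on $Y$. A \textit{profile} is an $X$-profile. A \textit{collective choice rule} (CCR) $f$ assigns to every profile $\bR$ a binary relation $f(\bR)$ on $X$, on which no conditions are imposed.

Given $x,y\in X$, we extract two pieces of information from a profile $\bR$:
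\begin{itemize}
\item the \textit{restriction} $\bR|_{\{x,y\}}$, which assigns to voter $i$ the relation $\bR_i\cap\{x,y\}^2$;
\item the \textit{context} $\bR^{-x,y}$, which assigns to voter $i$ the relation $\bR_i\setminus\{\langle x,y\rangle,\langle y,x\rangle\}$.
\end{itemize}

\section{The Advantage-Standard Model}\label{Model}

Advantages and standards are measured in a \textit{totally ordered group} $(G,\circ,\leq)$, that is, a group with a linear order such that $a\leq b$ implies $c\circ a\leq c\circ b$ and $a\circ c\leq b\circ c$. We write $e$ for its identity. The example to keep in mind is $(\mathbb{Z},+,\leq)$.

\begin{definition}[\citealt{HK2021}]\label{ASdef}
A CCR $f$ is \textit{AS representable} if there are functions $\Adv$ and $\Std$, defined on the triples displayed below and taking values in some totally ordered group, such that for every profile $\bR$ and all $x,y\in X$:
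\begin{gather}
\Adv(x,y,\bR|_{\{x,y\}})=\Adv(y,x,\bR|_{\{x,y\}})^{-1};\label{inverse}\\
\Std(x,y,\bR^{-x,y})\geq e;\label{nonneg}\\
xP(f(\bR))y\iff \Adv(x,y,\bR|_{\{x,y\}})>\Std(x,y,\bR^{-x,y}).\label{represent}
\end{gather}
\end{definition}

Both axioms concern the restrictions that allow a strict social preference in at least one context. Given $f$, let
\[\Pp(x,y)=\{\bR|_{\{x,y\}}\mid \bR\mbox{ is a profile with }xP(f(\bR))y\}.\]
The first axiom forbids two profiles with the same restriction to $\{x,y\}$ from yielding opposite strict social preferences between $x$ and $y$.

\begin{definition}[\citealt{Baigent1987}]
A CCR satisfies \textit{weak IIA} if $\Pp(x,y)\cap\Pp(y,x)=\varnothing$ for all $x,y\in X$.
\end{definition}

The second axiom asks for a ranking of restrictions such that, with the context held fixed, moving up the ranking never destroys a strict social preference.

\begin{definition}[\citealt{HK2021}]\label{OrderDef}
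A CCR $f$ is \textit{orderable} if for all $x,y\in X$, the set $\Pp(x,y)$ carries a transitive and complete relation $\leqslant_{x,y}$ such that for all profiles $\bR,\bS$ with $\bR^{-x,y}=\bS^{-x,y}$:
\begin{equation}
\mbox{if }xP(f(\bR))y\mbox{ and }\bR|_{\{x,y\}}\leqslant_{x,y}\bS|_{\{x,y\}},\mbox{ then }xP(f(\bS))y.\label{monotone}
\end{equation}
\end{definition}

That the axioms are necessary is straightforward. We give a condensed form of Holliday and Kelley's argument.

\begin{proposition}\label{Necessity}
Every AS representable CCR satisfies weak IIA and is orderable.
\end{proposition}

\begin{proof}
Suppose $\bQ\in\Pp(x,y)\cap\Pp(y,x)$, and let $a=\Adv(x,y,\bQ)$. By (\ref{inverse})--(\ref{represent}), both $e<a$ and $e<a^{-1}$. Multiplying the latter by $a$ gives $a\leq e$, a contradiction. So weak IIA holds.

For orderability, let $\bQ\leqslant_{x,y}\bQ'$ mean that $\Adv(x,y,\bQ)\leq\Adv(x,y,\bQ')$. This is transitive and complete on $\Pp(x,y)$. Under the hypotheses of (\ref{monotone}), $\bS$ has the same standard as $\bR$ and at least as large an advantage, so (\ref{represent}) gives $xP(f(\bS))y$.
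\end{proof}

We can now state the result to be proved, which combines Theorem 3.13 and Corollary 3.14 of \citealt{HK2021}.

\begin{theorem}[\citealt{HK2021}]\label{Main}
For any CCR $f$, the following are equivalent:
\begin{enumerate}
\item\label{one} $f$ is AS representable;
\item\label{two} $f$ satisfies weak IIA and is orderable;
\item\label{three} $f$ is AS representable with values in $(\mathbb{Z},+,\leq)$.
\end{enumerate}
\end{theorem}

Proposition~\ref{Necessity} takes us from \ref{one} to \ref{two}, and \ref{three} is a special case of \ref{one}. The next section takes us from \ref{two} to \ref{three}.

\section{Advantages and Standards by Counting}\label{Counting}

The idea is to let the advantage count what lies below the given restriction, and to let the standard count what lies below some restriction that \textit{fails} in the given context.

\begin{lemma}\label{Sufficiency}
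An orderable CCR that satisfies weak IIA is AS representable with values in $\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $f$ be such a CCR, with relations $\leqslant_{x,y}$ as in Definition~\ref{OrderDef}. For each $\{x,y\}$-profile $\bQ$ and context $\bC$, define the finite sets
\begin{align*}
L_{x,y}(\bQ)&=\{\bT\in\Pp(x,y)\mid \bT\leqslant_{x,y}\bQ\},\\
F_{x,y}(\bC)&=\bigcup\big\{L_{x,y}(\bS|_{\{x,y\}})\;\big|\; \bS\mbox{ is a profile with }\bS^{-x,y}=\bC\mbox{ and \textit{not} }xP(f(\bS))y\big\}.
\end{align*}
As $\leqslant_{x,y}$ relates only members of $\Pp(x,y)$, the set $L_{x,y}(\bQ)$ is empty when $\bQ\notin\Pp(x,y)$. Put
\begin{equation}
\Adv(x,y,\bQ)=|L_{x,y}(\bQ)|-|L_{y,x}(\bQ)|,\qquad \Std(x,y,\bC)=|F_{x,y}(\bC)|.\label{formulas}
\end{equation}
Conditions (\ref{inverse}) and (\ref{nonneg}) can be read off these formulas. For (\ref{represent}), fix $x$, $y$, and $\bR$, and write $\bQ=\bR|_{\{x,y\}}$ and $\bC=\bR^{-x,y}$.

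If \textit{not} $xP(f(\bR))y$, then $L_{x,y}(\bQ)\subseteq F_{x,y}(\bC)$ by definition, so $\Adv(x,y,\bQ)\leq\Std(x,y,\bC)$.

If $xP(f(\bR))y$, then $\bQ\in\Pp(x,y)$, so $L_{y,x}(\bQ)=\varnothing$ by weak IIA. No $\bT\in F_{x,y}(\bC)$ satisfies $\bQ\leqslant_{x,y}\bT$: otherwise, by transitivity, $\bQ\leqslant_{x,y}\bS|_{\{x,y\}}$ for some $\bS$ with $\bS^{-x,y}=\bC$ and \textit{not} $xP(f(\bS))y$, contrary to (\ref{monotone}). Hence, by completeness,
\[F_{x,y}(\bC)\subseteq L_{x,y}(\bQ)\setminus\{\bQ\}\subsetneq L_{x,y}(\bQ),\]
and so $\Adv(x,y,\bQ)>\Std(x,y,\bC)$.
\end{proof}

This finishes the proof of Theorem~\ref{Main}. The original construction differs from ours in three respects.

\begin{remark}
In Lemma A.2 of \citealt{HK2021}:
\begin{enumerate}
\item The equivalence classes of $\leqslant_{x,y}$ are formed and numbered. Lower sets make this step unnecessary.
\item The advantage is defined separately on $\Pp(x,y)$, on $\Pp(y,x)$, and elsewhere, and the clauses are checked for consistency. The difference in (\ref{formulas}) is well defined and satisfies (\ref{inverse}) automatically.
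\item The standard is set just below the lowest class that \textit{succeeds} in the context, with a special value if none does. One must then show that no failing profile clears it, which takes four of the five cases. With a standard built from failures, this holds by definition.\footnote{Holliday and Kelley themselves think in terms of failures for one particular rule: in their Section 4.2, they informally describe the standard for Ranked Pairs as the largest margin that does not suffice.}
\end{enumerate}
\end{remark}

\section{AS Representability in Wider Settings}\label{General}

In a footnote to their Section 2, Holliday and Kelley ask what becomes of their results on restricted domains. For the characterization, the proof above gives the answer, since it never requires any particular profile to be available. Nor does it need finiteness, except to ensure that a proper subset has a smaller size.

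Let us therefore allow $X$ and $V$ to be infinite and $f$ to be defined on an arbitrary set $D$ of profiles. In Section~\ref{Model}, we now read ``profile'' as ``member of $D$'' throughout. We assume the Axiom of Choice.

\begin{restatable}{theorem}{general}\label{GeneralThm}
For any nonempty $X$ and $V$ and any set $D$ of profiles, a CCR on $D$ is AS representable if and only if it satisfies weak IIA and is orderable. If $X$ and $V$ are finite, the values may be taken in $\mathbb{Z}$.
\end{restatable}

For finite $X$ and $V$, then, nothing is gained by allowing groups other than $\mathbb{Z}$. With infinitely many voters, the generality of Definition~\ref{ASdef} is needed, and no construction that assigns integer ranks can succeed in general.

\begin{restatable}{proposition}{noreals}\label{NoReals}
Let $V$ be infinite and $|X|=3$. Some CCR defined on all profiles is AS representable but has no AS representation with values in $(\mathbb{R},+,\leq)$.
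\end{restatable}

\section{Conclusion}\label{Conclusion}

Holliday and Kelley's characterization comes down to comparing two sets: the restrictions below the actual one, and the restrictions below a failure in the actual context. The first is contained in the second when $x$ is not socially preferred to $y$, and orderability makes the second a proper subset of the first when it is. Weak IIA ensures that subtracting the count for the opposite direction does no harm in the latter case. Any strictly monotone measure of the size of a set then gives advantages and standards, and in the finite setting ordinary counting will do.

\appendix

\section{Appendix}

\subsection{Arbitrary domains and electorates}

We replace cardinality by a measure with values in a lexicographically ordered group, a construction familiar since \citealt{Hahn1907}.

\begin{lemma}\label{Measure}
For any set $I$, there are a totally ordered abelian group $G$ and a map $\mu:\wp(I)\to G$ such that $\mu(\varnothing)=0$ and $\mu(A)<\mu(B)$ whenever $A\subsetneq B$.
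\end{lemma}

\begin{proof}
Well-order $I$, and let $G=\mathbb{Z}^I$ under pointwise addition. Call a nonzero $g\in G$ \textit{positive} if its first nonzero coordinate is positive. Sums of positive elements are positive, and for $g\neq 0$, exactly one of $g$ and $-g$ is positive. Thus, declaring $g<h$ when $h-g$ is positive makes $G$ a totally ordered group. Let $\mu(A)$ be the indicator function of $A$. If $A\subsetneq B$, then $\mu(B)-\mu(A)=\mu(B\setminus A)$ is positive.
\end{proof}

\general*

\begin{proof}
The proof of Proposition~\ref{Necessity} applies as written. For the converse, follow the proof of Lemma~\ref{Sufficiency}, with $\bR$ and $\bS$ ranging over $D$. If $X$ and $V$ are finite, no other change is needed. Otherwise, apply Lemma~\ref{Measure} to $I=\bigcup_{x,y\in X}\Pp(x,y)$ and replace $|\cdot|$ by $\mu$ in (\ref{formulas}). The verification uses only that the empty set has size $0$ and that size is strictly increasing under inclusion (and hence nonnegative), and $\mu$ has these properties.
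\end{proof}

\subsection{Real values do not suffice}

\noreals*

\begin{proof}
Write $X=\{x,y,z\}$, and let $\prec$ well-order the uncountable set $\wp(V)$. For a profile $\bR$, let
\[U(\bR)=\{i\in V\mid xP(\bR_i)y\},\qquad Z(\bR)=\{i\in V\mid zP(\bR_i)x\}.\]
Let $f(\bR)$ be the identity relation on $X$, together with the pair $\langle x,y\rangle$ if $Z(\bR)\prec U(\bR)$. The only strict social preference that ever occurs is for $x$ over $y$, so weak IIA holds. Since $U(\bR)$ depends only on $\bR|_{\{x,y\}}$ and $Z(\bR)$ only on $\bR^{-x,y}$, comparing the values of $U$ by $\preceq$ gives a relation on $\Pp(x,y)$ satisfying (\ref{monotone}). For all other ordered pairs, $\Pp$ is empty. So $f$ is orderable, and by Theorem~\ref{GeneralThm} it is AS representable.

Suppose $f$ had a real-valued representation. For $A,B\subseteq V$, consider the profile in which
\begin{itemize}
\item voters in $A$ rank $x$ strictly above $y$, and the others rank $y$ strictly above $x$;
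\item voters in $B$ rank $z$ strictly first, and the others rank $z$ strictly last.
\end{itemize}
Its restriction to $\{x,y\}$ depends only on $A$, and its context only on $B$. Let $a(A)$ and $s(B)$ be the corresponding advantage and standard for $x$ over $y$. By (\ref{represent}), $a(A)>s(B)$ if and only if $B\prec A$. Hence $A\prec A'$ implies $a(A)\leq s(A)<a(A')$. Now let $A^+$ denote the $\prec$-successor of a non-maximal $A$. The intervals $(a(A),a(A^+))$ form an uncountable family of pairwise disjoint nonempty open intervals. This is impossible, since each contains a rational number.
\end{proof}

\end{document}
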